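\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Ur}{\mathbb{U}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Hr}{\mathbb{H}}
\newcommand{\Mo}{\mathbb{M}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Metrical universality without boundedness or bi-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Polish group with a compatible left-invariant metric that contains an isometric copy of every separable topological group with a compatible left-invariant metric. This removes both boundedness and bi-invariance from Doucha's universality theorem and solves a problem of Shkarin. The isometry group of the Urysohn space with a weighted supremum metric is an example. We also describe a compact space of metrics on a free group whose generic member gives a universal group that is dense in the Urysohn space and has a relative form of almost-universal disposition. The same results hold with any prescribed bound on the diameter.

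In the other direction, there is no universal object if continuity of the group operations is dropped, and no universal group has unrestricted almost-universal disposition.
\end{abstract}
\maketitle

\section*{Introduction}
By theorems of Uspenskij \cite{Us1,Us2}, there are Polish groups containing a topological copy of every Polish group. One of them is the isometry group of the Urysohn space. This paper concerns the finer question in which the embeddings must preserve a given metric. A \emph{metric group} will mean a topological group with a left-invariant metric inducing its topology. An \emph{isometric embedding} of such groups is a distance-preserving homomorphism. A member of a class of metric groups is \emph{metrically universal} if every member embeds into it isometrically.

Shkarin \cite{Sk} asked for a metrically universal group among separable abelian metric groups (Problem 1) and among all separable metric groups (Problem 2, as recorded in \cite[Section 3.2]{Do}). Doucha solved the first problem in \cite{DoAb}. In \cite{Do} he constructed, for each finite $K$, a metrically universal group for separable groups with a bi-invariant metric bounded by $K$. His group is isometric to the Urysohn sphere, generic, and of almost-universal disposition. He also showed that no separable group with a bi-invariant metric contains all the unbounded ones.

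The closest result on the second problem that we know of is again due to Doucha \cite{DoUl}. It embeds all separable metric groups isometrically into one metric ultraproduct of finite groups, but it does not provide a separable ambient group. The table shows where our results belong. All groups in it are separable.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Metrics} & \textbf{Universal group}\\ \hline
invariant, on abelian groups & yes \cite{DoAb}\\
bi-invariant, bounded by $K<\infty$ & yes \cite{Do}\\
bi-invariant & no \cite{Do}\\
left-invariant and complete & no \cite{Ma}\\
left-invariant, bounded or not & yes, Theorem \ref{main}\\
left-invariant, operations possibly discontinuous & no, Theorem \ref{limits}\\ \hline
\end{tabular}
\end{center}

Let $\Ur_K$ be the Urysohn space of diameter $K$, where $K=\infty$ gives the usual Urysohn space. Our main result is the following.

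\begin{thm}\label{main}
For every $0<K\leq\infty$ there is a Polish group $\Gr$ with a compatible left-invariant metric bounded by $K$ such that
\begin{enumerate}
\item every separable metric group of diameter at most $K$ embeds isometrically into $\Gr$;
\item the metric completion of $\Gr$ is isometric to $\Ur_K$;
\item $\Gr$ is of almost-universal disposition relative to a dense free subgroup, in the sense of Theorem \ref{aud}.
\end{enumerate}
These properties are generic: they hold for the group $\Gr_N$ for comeager many $N$ in the compact space $\Ns$ of Definition \ref{codes}.
\end{thm}

For $K=\infty$, item (1) solves Shkarin's second problem. It covers in particular all separable groups with unbounded bi-invariant metrics, so by \cite{Do} the metric of $\Gr$ cannot be bi-invariant. Passing to the completion in (2) is also unavoidable, since $\Gr$ contains $S_\infty$, which has no compatible complete left-invariant metric.

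The first step of the proof gives an explicit universal group and is an isometric version of the theorem of \cite{Us2}.

\begin{thm}\label{iso}
Let $(u_n)_{n\geq0}$ be any dense sequence in $\Ur_K$, and let $1=c_0\geq c_1\geq\dots>0$ satisfy $c_n(1+d(u_n,u_0))\to0$. Then
\[
d(g,h)=\sup_n\, c_n\,d(gu_n,hu_n)
\]
is a compatible left-invariant metric on $\Iso(\Ur_K)$, and every separable metric group of diameter at most $K$ embeds isometrically into $(\Iso(\Ur_K),d)$.
\end{thm}

Items (1) and (2) are the full counterparts of the statements in \cite{Do}. Our forms of disposition and genericity are weaker than those obtained there for bounded bi-invariant metrics: they involve Lipschitz constants, and they do not single out one group. The last theorem accounts for these differences and for the continuity assumption.

\begin{thm}\label{limits}
Let $0<K\leq\infty$.
\begin{enumerate}
\item If the group operations are not required to be continuous, there is no metrically universal group among groups with a separable left-invariant metric bounded by $K$.
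\item No group satisfying Theorem \ref{main}(1) has unrestricted almost-universal disposition. This fails already for extensions of a group of order $2$ to a group of order $8$.
\item The isometric isomorphism classes of the groups $\Gr_N$ are meager in $\Ns$. Theorem \ref{main} is witnessed by continuum many pairwise non-isomorphic metric groups.
\end{enumerate}
\end{thm}

We build on the Kat\v etov--Uspenskij construction \cite{Ka,Us2}. The idea of controlling a left-invariant metric through moduli of continuity of conjugations comes from the scales of Ding and Gao \cite{DG} and was used in \cite{DoUl}. Baire category arguments producing group structures on the Urysohn space appear in \cite{CV,DoGe}.

\section{Universal groups}
Here is the plan. When a metric group $H$ acts isometrically on a space, some points $x$ are moved by each $h$ at most $C\,d(h,1)$. We enlarge the space until such points are dense and form a Urysohn-like subspace for each $C$. A back-and-forth argument then sends $u_n$ to a point with $C=1/c_n$, which proves Theorem \ref{iso}. For Theorem \ref{main} we place a free group inside such a space and use fresh generators to imitate the elements of $H$. Lipschitz constants growing exponentially with the word length ensure that only finitely many words matter at each step.

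\subsection{Definitions and preliminaries}
Fix $0<K\leq\infty$. \emph{From now on all metrics, pseudometrics, seminorms and Kat\v etov functions take finite values not exceeding $K$.} In a metric group we write $\|h\|=d(1,h)$. A \emph{seminorm} on a group is a non-negative, symmetric, subadditive function $\rho$ vanishing at the unit. It defines the left-invariant pseudometric $d_\rho(v,w)=\rho(v^{-1}w)$. Isometry groups carry the topology of pointwise convergence.

A function $\xi$ on a pseudometric space is \emph{Kat\v etov} if
\[
|\xi(x)-\xi(y)|\leq d(x,y)\leq\xi(x)+\xi(y)
\]
for all $x,y$. A non-empty metric space $X$ has the \emph{extension property} if every Kat\v etov function on a non-empty finite $A\subseteq X$ equals $d(x,\cdot)$ on $A$ for some $x\in X$. In that case, every distance-preserving map into $X$ from a finite subset of a countable pseudometric space extends to the whole space.

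\begin{fact}[see {\cite[Chapter 5]{Pe}} and \cite{Me}]\label{ury}
Up to isometry, $\Ur_K$ is the only complete separable metric space with the extension property. Isometries between its finite subsets extend to elements of $\Iso(\Ur_K)$. A non-empty complete separable space is isometric to $\Ur_K$ as soon as it has a dense subset $D$ such that every Kat\v etov function on a finite subset of $D$ is realized in $D$ up to an arbitrarily small error.
\end{fact}

\begin{defin}
Let a separable metric group $H$ act by isometries on a metric space $X$. For real $C\geq1$ put
\[
X[C]=\{x\in X: d(hx,x)\leq C\|h\|\text{ for all }h\in H\}.
\]
We call $X$ an \emph{$H$-space} if it is separable, the action is continuous, and $X[1]\neq\emptyset$. An $H$-space is \emph{rich} if $\bigcup_C X[C]$ is dense and every $X[C]$ has the extension property.
\end{defin}

For example, $H$ with left translations is an $H$-space, and $1\in H[1]$. Recall that an isometric action is continuous if $d(hx,x)\to0$ as $h\to1$ for all $x$ in a dense set.

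\begin{lem}\label{rich}
Every $H$-space embeds isometrically and equivariantly into a rich one.
\end{lem}
\begin{proof}
Let $X$ be an $H$-space and $o\in X[1]$. Let $E(X)$ be the space of Kat\v etov functions on $X$ with the supremum metric and the action $(h\xi)(y)=\xi(h^{-1}y)$. It contains $X$ via $x\mapsto d(x,\cdot)$, and $d(\xi,x)=\xi(x)$. We use two kinds of points of $E(X)$.

First, for a Kat\v etov function $\xi$ on a non-empty finite $A\subseteq X$, put
\[
\hat\xi(y)=\min\{K,\min_{a\in A}(\xi(a)+d(a,y))\}.
\]
These functions form a separable invariant subspace containing $X$. The point $\hat\xi$ realizes $\xi$, and
\begin{equation}\label{kat}
d(h\hat\xi,\hat\xi)\leq\max_{a\in A}d(ha,a).
\end{equation}

Second, let $x\in X$ and $\delta>0$. Choose $\theta>0$ such that $\|h\|<\theta$ implies $d(hx,x)\leq\delta$, and put $C=1+2d(x,o)/\theta$. Since $d(hx,x)\leq\|h\|+2d(x,o)$, we have $d(hx,x)\leq C\|h\|+\delta$ for all $h$. Define
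\[
\zeta_{x,\delta}(y)=\min\{K,\ \delta+\inf_{h\in H}(C\|h\|+d(hx,y))\}.
\]
This function is $1$-Lipschitz and satisfies $d(x,y)\leq\zeta_{x,\delta}(y)\leq d(x,y)+\delta$. So it belongs to $E(X)$ and is within $\delta$ of $x$. The function $g\zeta_{x,\delta}$ is given by the same formula with $\|g^{-1}h\|$ in place of $\|h\|$. Hence $\zeta_{x,\delta}\in E(X)[C]$. The orbit of $\zeta_{x,\delta}$ is therefore separable, and the action on it is continuous because
\[
d(hg\zeta_{x,\delta},g\zeta_{x,\delta})\leq C\|g^{-1}hg\|.
\]

Let $X'$ consist of all $\hat\xi$ and of the orbits of $\zeta_{x,1/k}$, where $k\geq1$ and $x$ runs over a countable dense subset of $X$. This is an $H$-space. Put $Y=X\cup X'\cup X''\cup\cdots$. The points of the second kind make $\bigcup_C Y[C]$ dense, and \eqref{kat} gives the extension property of each $Y[C]$.
\end{proof}

The next lemma is the usual perturbation argument for the Urysohn space, with the constants tracked.

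\begin{lem}\label{pert}
Let $Y$ be rich, let $C_0\leq\dots\leq C_n$, and let $x_i\in Y[C_i]$. Suppose $p$ is a pseudometric on $\{0,\dots,n\}$ with $|p(i,j)-d(x_i,x_j)|\leq\delta$ for all $i,j$. Then there are $y_i\in Y[C_i]$ with $d(y_i,y_j)=p(i,j)$ and $d(y_i,x_i)\leq i\delta$.
\end{lem}
\begin{proof}
Put $y_0=x_0$. Given $y_0,\dots,y_{i-1}$, let
\[
\gamma=\max_{j<i}|d(x_i,y_j)-p(i,j)|\leq i\delta.
\]
For $j,k<i$ we have $d(y_j,y_k)=p(j,k)$, whence $|d(x_i,y_k)-p(i,k)|\leq d(x_i,y_j)+p(i,j)$. Together with the definition of $\gamma$, this gives
\[
|\gamma-p(i,j)|\leq d(x_i,y_j)\leq\gamma+p(i,j).
\]
Thus $y_j\mapsto p(i,j)$, $x_i\mapsto\gamma$ is a well-defined Kat\v etov function on a finite subset of $Y[C_i]$. Let $y_i\in Y[C_i]$ realize it.
\end{proof}

\subsection{The isometry group of the Urysohn space}
Let $(u_n)$ and $(c_n)$ be as in Theorem \ref{iso}. The formula given there defines a left-invariant metric, and convergence in it implies pointwise convergence. The converse follows from
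\[
c_nd(gu_n,u_n)\leq c_n\bigl(d(gu_0,u_0)+2d(u_n,u_0)\bigr).
\]
Call the resulting metric group $\Hr$. We prove a relative form of its universality, which will be needed later.

\begin{prop}\label{baf}
Let $Y$ be a rich $H$-space with completion $\overline Y$. Suppose that $x_i\in Y[1/c_i]$, $0\leq i\leq m$, satisfy $d(x_i,x_j)=d(u_i,u_j)$, and that $d(hx_0,x_0)=\|h\|$ for all $h\in H$. Then there is a surjective isometry $\psi:\Ur_K\to\overline Y$ with $\psi(u_i)=x_i$ for $i\leq m$ such that $\pi(h)=\psi^{-1}h\psi$ satisfies
\[
\|\pi(h)\|=d(\pi(h)u_0,u_0)=\|h\|\qquad(h\in H).
\]
\end{prop}
\begin{proof}
Fix a dense sequence $(z_k)$ in $\bigcup_CY[C]$. We build increasing finite partial isometries $\psi_n$, $n\geq m$, such that the domain of $\psi_n$ contains $u_0,\dots,u_n$ and its range lies in $Y[1/c_n]$. Start with $\psi_m(u_i)=x_i$.

Given $\psi_{n-1}$, first add $u_n$ to the domain, using the extension property of $Y[1/c_n]$. Then add to the range all $z_k$ with $k\leq n$ and $z_k\in Y[1/c_n]$, using the extension property of $\Ur_K$.

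Since $c_n\to0$, every $z_k$ eventually enters the range. So the union of the $\psi_n$ extends to a surjective isometry $\psi$, and $\psi(u_n)\in Y[1/c_n]$ for all $n$. The last condition says that $c_nd(\pi(h)u_n,u_n)\leq\|h\|$, and equality holds for $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Given $H$, embed it into a rich $H$-space by Lemma \ref{rich}. Apply Proposition \ref{baf} with $m=0$ and $x_0=1$.
\end{proof}

\subsection{Construction of the groups}
Let $F$ be the free group on $a_1,a_2,\dots$, with unit $e$, and let $F_n=\langle a_1,\dots,a_n\rangle$. Let $|w|$ be the \emph{sum of the indices} of the letters in the reduced word $w$, so that $|a_i^{\pm1}|=i$. This length is subadditive, and $B_m=\{w:|w|\leq m\}$ is a finite subset of $F_m$. Put
\[
\tau_m=\sup_{n>m}2n\,3^{-n},
\]
and note that $\tau_m\to0$.

\begin{defin}\label{codes}
Let $\Ss$ be the set of seminorms $\rho$ on $F$ with $\rho(g)\leq|g|$ for all $g$. Let $\Ns$ be the set of those $N\in\Ss$ for which
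\[
N(w^{-1}gw)\leq3^{|w|}N(g)\qquad(g,w\in F).
\]
With the topology of pointwise convergence, $\Ns$ is compact and metrizable.
\end{defin}

For $N\in\Ns$, let $X_N$ be the completion of the metric quotient of $(F,d_N)$. We use the same letter for $w\in F$, for its image in $X_N$, and for the isometry of $X_N$ given by left translation by $w$. Let $\Mo_N$ be the pointwise closure of $F$ in the semigroup of isometric maps $X_N\to X_N$. Composition in this semigroup is jointly continuous. By the definition of $\Ns$,
\begin{equation}\label{scale}
d(\alpha w,\beta w)\leq3^{|w|}d(\alpha e,\beta e)\qquad(\alpha,\beta\in\Mo_N,\ w\in F).
\end{equation}
Hence $d(\alpha,\beta):=d(\alpha e,\beta e)$ is a metric inducing the topology of $\Mo_N$. It also follows that $d_N$-Cauchy sequences in $F$ converge pointwise on $X_N$, so $\alpha\mapsto\alpha e$ is an isometry of $\Mo_N$ onto $X_N$. We define
\[
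\Gr_N=\Mo_N\cap\Iso(X_N).
\]
This is the closure of $F$ in the Polish group $\Iso(X_N)$. So it is a Polish metric group, and its metric completion is $X_N$. By \eqref{scale}, $\|w^{-1}gw\|\leq3^{|w|}\|g\|$ for $w\in F$ and $g\in\Gr_N$.

The boundary of an open set is nowhere dense. We shall use this in the following form.

\begin{fact}\label{baire}
Given countably many open sets $T\subseteq\Ns$, comeager many $N$ belong to each $T$ whose closure contains $N$.
\end{fact}

For $\rho\in\Ss$ define its \emph{regularization}
\[
\rho^*(g)=\sup_{w\in F}3^{-|w|}\rho(w^{-1}gw).
\]

\begin{lem}\label{reg}
We have $\rho\leq\rho^*\in\Ns$ and, for every $m$,
\begin{equation}\label{tail1}
\rho^*(g)\leq\tau_m+\max_{w\in B_m}3^{-|w|}\rho(w^{-1}gw).
\end{equation}
If $N\in\Ns$ and $\rho_j\in\Ss$ agrees with $N$ on $B_{j-1}$ for all large $j$, then $\rho_j^*\to N$.
\end{lem}
\begin{proof}
Clearly $\rho^*$ is a seminorm with $\rho^*\geq\rho$. The conjugation inequality follows from $|vw|\leq|v|+|w|$. We have $\rho(w^{-1}gw)\leq\rho(g)+2|w|$, which gives \eqref{tail1}. It also gives $\rho^*(g)\leq|g|$, because $|g|+2|w|\leq3^{|w|}|g|$ for $g\neq e$. Finally, for large $j>|g|+2m$, \eqref{tail1} yields $N(g)\leq\rho_j^*(g)\leq N(g)+\tau_m$.
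\end{proof}

A family of points $(y_w)$ indexed by a subset of $F$ is \emph{$\rho$-isometric} if $d(y_v,y_w)=d_\rho(v,w)$ for all indices $v,w$. The next lemma lets a fresh generator act in a prescribed way.

\begin{lem}\label{fresh}
Let $N\in\Ns$ and $m<j$. Let $(y_w)_{w\in B_{j-1}}$ and $(z_w)_{w\in B_m}$ be $N$-isometric families in one pseudometric space, with $d(y_e,z_e)\leq j$. Then there is $\rho\in\Ss$ such that the family
\[
p_w=y_w\quad(w\in B_{j-1}),\qquad p_{a_jw}=z_w\quad(w\in B_m)
\]
is $\rho$-isometric. In particular, $\rho=N$ on $B_{j-1}$.
\end{lem}
\begin{proof}
We may assume that these finitely many points lie in $\Ur_K$. We use Fact \ref{ury} to define an isometric action of $F$ on $\Ur_K$. For $i<j$, let $a_i$ send $y_w$ to $y_{a_iw}$ whenever $w,a_iw\in B_{j-1}$. Let $a_j$ send $y_w$ to $z_w$ for $w\in B_m$. Let the other generators act trivially.

Induction on reduced words gives $w\cdot y_e=y_w$ for $w\in B_{j-1}$, and then $a_jw\cdot y_e=z_w$ for $w\in B_m$. Put $\rho(w)=d(w\cdot y_e,y_e)$. Since $\rho(a_i)\leq i$ for all $i$, we have $\rho\in\Ss$.
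\end{proof}

We also record the form of Lemma \ref{pert} that suits words.

\begin{lem}\label{move}
Let $Y$ be rich and $N\in\Ns$. Let $x_w\in Y[3^{|w|}]$, $w\in B_l$, satisfy $|d(x_v,x_w)-d_N(v,w)|\leq\delta$. Then there is an $N$-isometric family $(y_w)_{w\in F}$ with $y_w\in Y[3^{|w|}]$, $y_e=x_e$, and $d(y_w,x_w)\leq\delta\cdot\#B_l$ for $w\in B_l$.
\end{lem}
\begin{proof}
List $B_l$ by non-decreasing length and apply Lemma \ref{pert}. Choose the remaining points inside $Y[3^l]$ by the extension property.
\end{proof}

\subsection{The embedding construction}
In this subsection we fix a separable metric group $H$ and a seminorm $\lambda\leq\|\cdot\|$ on $H$.

\begin{defin}
A \emph{link} for $\rho\in\Ss$ is a $\rho$-isometric family $(y_w)_{w\in F}$ in some $H$-space $Y$ such that
\[
y_w\in Y[3^{|w|}]\quad(w\in F),\qquad d(hy_e,y_e)\geq\lambda(h)\quad(h\in H).
\]
For $f\in F$ and $h\in H$, the \emph{discrepancy} of the link is
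\[
D(f,h)=\sup_{w\in F}3^{-|w|}d(y_{fw},hy_w).
\]
We write $D_m(f,h)$ for the same supremum taken over $w\in B_m$. For a finite set $R\subseteq F\times H\times(0,\infty)$, let $O(R)$ be the set of $N\in\Ns$ having a link with $D(f,h)<\eta$ for all $(f,h,\eta)\in R$.
\end{defin}

By Lemma \ref{rich}, we may always assume that $Y$ is rich. Since $d(y_{fw},hy_w)\leq2|w|+d(y_f,hy_e)$, every link satisfies
\begin{equation}\label{tail2}
D_m(f,h)\leq D(f,h)\leq D_m(f,h)+\tau_m.
\end{equation}

\begin{lem}\label{open}
The set $O(R)$ is open in $\Ns$.
\end{lem}
\begin{proof}
Let a link $(y_w)$ in a rich space witness $N\in O(R)$. Choose $\theta>0$ with $D(f,h)+2\theta<\eta$ for all $(f,h,\eta)\in R$, and choose $m$ with $\tau_m<\theta$. Let $l\geq m$ be such that $fB_m\subseteq B_l$ for all $f$ occurring in $R$.

If $N'$ is close enough to $N$ on $B_{2l}$, Lemma \ref{move} gives a link $(y'_w)$ for $N'$ with $d(y'_w,y_w)<\theta/2$ on $B_l$. By \eqref{tail2}, its discrepancy at each $(f,h,\eta)\in R$ is at most $D(f,h)+\theta+\tau_m<\eta$.
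\end{proof}

\begin{lem}\label{reglink}
If $\rho\in\Ss$ has a link with discrepancy $D$, then $\rho^*$ has a link with discrepancy at most $D$.
\end{lem}
\begin{proof}
Let $(y_w)$ be a link for $\rho$ in $Y$. Let $Y'$ be the set of $(x_v)_{v\in F}\in Y^F$ with $3^{-|v|}d(x_v,y_e)\to0$ as $|v|\to\infty$. Give it the metric $\sup_v3^{-|v|}d(x_v,x'_v)$ and the diagonal action of $H$. The points with all but finitely many coordinates equal to $y_e$ are dense. So $Y'$ is separable and the action is continuous.

Put $y'_w=(y_{wv})_{v\in F}\in Y'$. This family is $\rho^*$-isometric by the definition of $\rho^*$. Moreover,
\[
d(hy'_w,y'_w)\leq\sup_v3^{|wv|-|v|}\|h\|\leq3^{|w|}\|h\|,
\]
and $d(hy'_e,y'_e)\geq d(hy_e,y_e)\geq\lambda(h)$. Thus $(y'_w)$ is a link. Its discrepancy is
\[
\sup_{w,v}3^{-|w|-|v|}d(y_{fwv},hy_{wv})\leq D(f,h).\qedhere
\]
\end{proof}

\begin{lem}\label{dense}
For all $R$, $h\in H$ and $\eta>0$, the set $O(R)$ lies in the closure of
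\[
T(R,h,\eta)=\bigcup_{f\in F}O\bigl(R\cup\{(f,h,\eta)\}\bigr).
\]
\end{lem}
\begin{proof}
Let a link $(y_w)$ in a rich space $Y$ witness $N\in O(R)$. Choose $m$ so that $\tau_m<\eta/2$ and $D(f',h')+\tau_m<\eta'$ for all $(f',h',\eta')\in R$.

The family $(hy_w)_{w\in B_m}$ is $N$-isometric. Approximate its points by points of a single $Y[C]$ and correct the distances by Lemma \ref{pert}. This gives an $N$-isometric family $(z_w)_{w\in B_m}$ in $Y[C]$ with $d(z_w,hy_w)<\eta/2$.

Let $j$ be so large that $j>m$, $3^j\geq C$, $j\geq d(y_e,z_e)$, and $j>m+|f'|$ for all $f'$ occurring in $R$. Lemma \ref{fresh} provides $\rho_j\in\Ss$ and a $\rho_j$-isometric family $(p_w)$ on $B_{j-1}\cup a_jB_m$. All its points lie in $Y[3^j]$, so it extends to a $\rho_j$-isometric family $(p_w)_{w\in F}$ in $Y[3^j]$. As $p_w=y_w$ for $|w|<j$, this is a link for $\rho_j$.

For this link, the values $D_m(f',h')$ for the triples in $R$ are the same as before, and $D_m(a_j,h)<\eta/2$. By \eqref{tail2} and Lemma \ref{reglink}, we get $\rho_j^*\in O(R\cup\{(a_j,h,\eta)\})$. By Lemma \ref{reg}, $\rho_j^*\to N$.
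\end{proof}

\begin{prop}\label{embed}
Comeager many $N\in\Ns$ have the following property. If $\eps>0$ and some link for $N$ satisfies $D(f_i,h_i)<\eps$ for $i=1,\dots,k$, then there is a homomorphism $\phi:H\to\Gr_N$ with
\[
\lambda(h)\leq\|\phi(h)\|\leq\|h\|\quad(h\in H),\qquad d(f_i,\phi(h_i))<\eps\quad(i\leq k).
\]
\end{prop}
\begin{proof}
Fix a countable dense subgroup $H_0\leq H$. Consider the sets $T(R,h,\eta)$ in which all elements of $H$ involved belong to $H_0$ and all numbers are rational. They are open by Lemma \ref{open}. Let $N$ be as in Fact \ref{baire} for these sets.

Every link satisfies $D(f,h')\leq D(f,h)+d(h,h')$, because $y_w\in Y[3^{|w|}]$. So, given the link in the statement, there are $h'_i\in H_0$ and rationals $\eta_i$ with
\[
D(f_i,h'_i)<\eta_i<\eps-d(h_i,h'_i).
\]
Start with the triples $(f_i,h'_i,\eta_i)$. By Lemma \ref{dense} and the choice of $N$, we can add, one at a time, a triple $(f_{h,n},h,1/n)$ for each $h\in H_0$ and $n\geq1$, so that $N\in O(R)$ for every finite set $R$ of chosen triples.

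Any finitely many chosen triples are thus satisfied by a common link. Computing in that link, we obtain:
\begin{enumerate}
\item[(i)] $d_N(f,f')\leq\eta+\eta'$ if $(f,h,\eta)$ and $(f',h,\eta')$ are chosen;
\item[(ii)] $\lambda(h)-\eta\leq N(f)\leq\|h\|+\eta$ if $(f,h,\eta)$ is chosen;
\item[(iii)] $d_N(ff',f'')\leq3^{|f'|}\eta+\eta'+\eta''$ if $(f,h,\eta)$, $(f',h',\eta')$ and $(f'',hh',\eta'')$ are chosen.
\end{enumerate}
For (i) and (ii), compare $y_f$ and $y_{f'}$ with $hy_e$. For (iii), go from $y_{ff'}$ to $y_{f''}$ through $hy_{f'}$ and $hh'y_e$.

By (i), the limit $\phi(h)=\lim_nf_{h,n}$ exists in $\Mo_N$ for $h\in H_0$. By (ii), $\lambda(h)\leq d(e,\phi(h))\leq\|h\|$. In particular, $\phi(1)$ is the identity. In (iii), take $f=f_{h,n}$, $f'=f_{h',l}$ and $f''=f_{hh',n}$. Letting first $n\to\infty$ and then $l\to\infty$ gives $\phi(h)\phi(h')=\phi(hh')$. So $\phi$ is a $1$-Lipschitz homomorphism $H_0\to\Gr_N$.

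Since $\Mo_N$ is complete, $\phi$ extends continuously to a map $H\to\Mo_N$. The extension is multiplicative, so its values are invertible and lie in $\Gr_N$. The norm inequalities persist by continuity. Finally, (i) gives $d(f_i,\phi(h'_i))\leq\eta_i$, and hence $d(f_i,\phi(h_i))<\eps$.
\end{proof}

\subsection{The completion is the Urysohn space}
The lower estimate in the next lemma will be used in Section 2.

\begin{lem}\label{realize}
Let $N\in\Ns$, and let $\xi$ be a Kat\v etov function on a non-empty finite subset $A$ of $(F,d_N)$. For $w,u\in F$ put
\[
\Delta(w,u)=\min\Bigl\{K,\ \inf_{b\in A,\,v\in F}\bigl(d_N(w,v)+3^{|v|}\xi(b)+d_N(bv,u)\bigr)\Bigr\}.
\]
There are $N_j\in\Ns$ converging to $N$ such that $d_{N_j}(a_j,b)\to\xi(b)$ for $b\in A$, and such that for all $w,u$ we have $d_{N_j}(a_jw,u)\geq\Delta(w,u)$ once $j$ is large.
\end{lem}
\begin{proof}
Take two $N$-isometric families $(z_w)_{w\in F}$ and $(y_u)_{u\in F}$ of formal points, and declare $d(z_w,y_u)=\Delta(w,u)$. The function $\Delta$ is $1$-Lipschitz in each variable. The remaining triangle inequalities follow from
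\[
|d_N(bv,b'v')-d_N(v,v')|\leq3^{|v|}\xi(b)+3^{|v'|}\xi(b').
\]
To check this, assume $|v|\leq|v'|$. Since $d_N(v,v')=d_N(b'v,b'v')$, the left side is at most
\[
d_N(bv,b'v)\leq3^{|v|}d_N(b,b')\leq3^{|v|}(\xi(b)+\xi(b')).
\]
So we have defined a pseudometric.

Clearly $\Delta(w,bw)\leq3^{|w|}\xi(b)$. In fact $\Delta(e,b)=\xi(b)$, because
\[
N(v)+\xi(b')+d_N(b'v,b)\geq\xi(b')+d_N(b',b)\geq\xi(b).
\]

For $j\geq\Delta(e,e)$, let $\rho_j$ be given by Lemma \ref{fresh} with $m=j-1$, and put $N_j=\rho_j^*$. Then $N_j\to N$. For $|w|,|u|<j$ we have
\[
d_{N_j}(a_jw,u)\geq d_{\rho_j}(a_jw,u)=\Delta(w,u).
\]
For $b\in A$ and $j>n+|b|$, this inequality and \eqref{tail1} give
\[
\xi(b)\leq d_{N_j}(a_j,b)\leq\tau_n+\max_{w\in B_n}3^{-|w|}\Delta(w,bw)\leq\tau_n+\xi(b).\qedhere
\]
\end{proof}

\begin{thm}\label{urygen}
For comeager many $N\in\Ns$, the space $X_N$ is isometric to $\Ur_K$.
\end{thm}
\begin{proof}
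For finite $A\subseteq F$, $q:A\to\mathbb Q$ and rational $\eps>0$, consider the open set
\[
T_{A,q,\eps}=\{N:\exists t\in F\ \forall b\in A\ \ |d_N(t,b)-q(b)|<\eps\}.
\]
Let $N$ be as in Fact \ref{baire} for these sets. Given a Kat\v etov function $\xi$ on $(A,d_N)$ and a rational $\eps>0$, choose $q$ with $|q-\xi|<\eps$ on $A$. By Lemma \ref{realize}, $N$ lies in the closure of $T_{A,q,\eps}$, and hence in $T_{A,q,\eps}$. So $\xi$ is realized in $F$ up to $2\eps$, and Fact \ref{ury} applies.
\end{proof}

\subsection{Almost-universal disposition and genericity}
We can now state item (3) of Theorem \ref{main} precisely. It concerns extensions in which the generators keep the Lipschitz constants that they have in $\Gr_N$.

\begin{thm}\label{aud}
Comeager many $N\in\Ns$ have the following property. For all $k\geq1$ and $\eps>0$ there are $n\geq k$ and $\delta>0$ such that, whenever $H$ is a separable metric group and $\iota:F_n\to H$ is a homomorphism satisfying
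\begin{enumerate}
\item[(a)] $\bigl|\,\|\iota(w)\|-N(w)\bigr|\leq\delta$ for $w\in B_n$,
\item[(b)] $\|\iota(w)^{-1}h\,\iota(w)\|\leq3^{|w|}\|h\|$ for $w\in F_n$ and $h\in H$,
\end{enumerate}
there is an isometric embedding $\phi:H\to\Gr_N$ with $d(\phi(\iota(a_i)),a_i)<\eps$ for all $i\leq k$.
\end{thm}
\begin{proof}
Proposition \ref{embed} treats one group at a time, so we first choose countably many groups that will serve for all $H$.

Fix a countable dense set $\Ns_0\subseteq\Ns$. For $N_0\in\Ns_0$ and $l\geq1$, choose an $N_0$-isometric family $(u_w)_{w\in B_l}$ in $\Ur_K$. List it by non-decreasing length and give $u_w$ the weight $3^{-|w|}$. Continue the list to a dense sequence with weights as in Theorem \ref{iso}. Let $\Hr(N_0,l)$ be $\Iso(\Ur_K)$ with the resulting metric, and equip it with the seminorm $\lambda(g)=d(gu_e,u_e)$. Let $N$ satisfy Proposition \ref{embed} for all these countably many pairs $(\Hr(N_0,l),\lambda)$.

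Given $k$ and $\eps$, choose $m$ with $\tau_m<\eps/2$, and put
\[
l=m+k,\qquad n=2l,\qquad q=\#B_l,\qquad\delta=\eps/(12q).
\]
Choose $N_0\in\Ns_0$ within $\delta$ of $N$ on $B_n$, and write $\Hr=\Hr(N_0,l)$.

Let $H$ and $\iota$ satisfy (a) and (b), and let $Y\supseteq H$ be a rich $H$-space. By (b), $\iota(w)\in Y[3^{|w|}]$ for $w\in B_l$. By (a) and Lemma \ref{move}, there is an $N_0$-isometric family of points $x_w\in Y[3^{|w|}]$, $w\in B_l$, with $x_e=1$ and $d(x_w,\iota(w))\leq2q\delta$. Use Proposition \ref{baf} to identify $\overline Y$ with $\Ur_K$ so that $x_w=u_w$. Then $H$ becomes a subgroup of $\Hr$, and on $H$ both $\lambda$ and the norm of $\Hr$ agree with the original norm.

Now regard $\Ur_K$ as an $\Hr$-space. By the choice of weights, $u_w\in\Ur_K[3^{|w|}]$ for this action too. Embed $\Ur_K$ into a rich $\Hr$-space and apply Lemma \ref{move} again. We get a link $(y_w)$ for $N$, relative to $(\Hr,\lambda)$, with $y_e=u_e$ and $d(y_w,u_w)\leq q\delta$ on $B_l$. Thus $d(y_w,\iota(w))\leq3q\delta$ on $B_l$. Since $\iota(a_i)\iota(w)=\iota(a_iw)$, inequality \eqref{tail2} gives
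\[
D(a_i,\iota(a_i))\leq6q\delta+\tau_m<\eps\qquad(i\leq k).
\]
Proposition \ref{embed} yields a homomorphism $\phi:\Hr\to\Gr_N$ with $\lambda(g)\leq\|\phi(g)\|\leq\|g\|$ and $d(a_i,\phi(\iota(a_i)))<\eps$. Its restriction to $H$ is isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $0<\theta\leq\min\{1,K\}$, the norm $\nu_\theta$ equal to $\theta$ off $e$ belongs to $\Ns$, and so does $\max\{N,\nu_\theta\}$ for any $N\in\Ns$. Hence $\{N:N(g)>0\}$ is open and dense for each $g\neq e$. So for comeager many $N$, the group $F$ is a dense subgroup of $\Gr_N$.

Take such an $N$ that also satisfies Theorems \ref{urygen} and \ref{aud}. Then $\Gr_N$ has properties (2) and (3). For (1), let $H$ be any separable metric group. Apply Theorem \ref{aud} to $H\times\Gr_N$ with the maximum metric and $\iota(w)=(1,w)$. Conditions (a) and (b) hold for all $n$ and $\delta$, so $H$ embeds isometrically into $\Gr_N$.
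\end{proof}

\section{Non-universality and non-uniqueness}
The three parts of Theorem \ref{limits} are proved in turn. The first is a counting argument.

\begin{proof}[Proof of Theorem \ref{limits}(1)]
For each homomorphism $\chi$ from $\mathbb R$ to the unit circle, continuous or not, let $G_\chi$ be $\mathbb C\times\mathbb R$ with the product
\[
(z,s)(z',s')=(z+\chi(s)z',\,s+s').
\]
Left translations are Euclidean isometries. So the Euclidean metric, truncated at $K$, is a separable left-invariant metric on every $G_\chi$. A Hamel basis gives $2^{\mathfrak c}$ different $\chi$, and they define different products.

Suppose that all $G_\chi$ embed isometrically into one group $G$ with a separable metric. There are at most $\mathfrak c$ continuous maps $\mathbb C\times\mathbb R\to G$. So one injective map is a homomorphism for two different products, which is impossible.
\end{proof}

Unrestricted almost-universal disposition of $G$ would mean that, for every finitely generated metric group $H$, an isometric embedding into $G$ of a finitely generated subgroup of $H$ can be approximated on its generators by isometric embeddings of $H$. A universal group contains an involution, so the following proposition proves Theorem \ref{limits}(2).

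\begin{prop}
Let $g$ be an involution in a metric group $G$, and let $r=\|g\|$. There is a metric group $H$ of order $8$ with an involution $s$ of norm $r$ such that no isometric embedding $\phi:H\to G$ satisfies $d(\phi(s),g)<r/4$.
\end{prop}
\begin{proof}
Choose $0<\delta<r$ such that $\|x\|\leq\delta$ implies $\|g^{-1}xg\|<r/2$. Let $H=\langle s,t\mid s^2,t^2,(st)^4\rangle$. Its Cayley graph is an $8$-cycle. Give the $s$-edges length $r$ and the $t$-edges length $\delta$, and take the path metric truncated at $K$. Then $\|s\|=r$, $\|t\|=\delta$ and $\|sts\|=\min\{K,2r+\delta\}\geq r$.

If $\phi$ were as in the statement, we would have
\[
r\leq\|\phi(s)^{-1}\phi(t)\phi(s)\|\leq\|g^{-1}\phi(t)g\|+2d(\phi(s),g)<r.\qedhere
\]
\end{proof}

For the last part we show that the generic $\Gr_N$ remembers its first generator.

\begin{prop}\label{rigid}
For comeager many $N$, the only $g\in\Gr_N$ satisfying $\|g^{-1}tg\|\leq3\|t\|$ for all $t\in\Gr_N$ are $e$, $a_1$ and $a_1^{-1}$.
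\end{prop}
\begin{proof}
These three elements form $B_1$ and satisfy the inequality. Let $N$ be as in Fact \ref{baire} for the open sets
\[
T_{w,r}=\{N:\exists t\in F\ \ N(t)<2r\text{ and }N(w^{-1}tw)>8r\},
\]
where $w\in F$ and $r>0$ is rational. Let $g\in\Gr_N\setminus B_1$. Choose a rational $r>0$ with $9r<\min\{K,d(g,B_1)\}$, and choose $w\in F$ with $d(w,g)<r$.

Apply Lemma \ref{realize} with $A=\{e\}$ and $\xi(e)=r$. Considering $v\in B_1$ and $|v|\geq2$ separately, we find
\[
\Delta(w,w)=\min\bigl\{K,\inf_v(2d_N(w,v)+3^{|v|}r)\bigr\}\geq9r.
\]
So $N_j\in T_{w,r}$ for large $j$, with $t=a_j$. Therefore $N\in T_{w,r}$. If $t$ witnesses this, then $\|g^{-1}tg\|>8r-2r>3\|t\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}(3)]
On the comeager set from Proposition \ref{rigid}, the number $N(a_1)$ is an invariant of the metric group $\Gr_N$. The fibres of the continuous map $N\mapsto N(a_1)$ are nowhere dense. Indeed, a positive value changes on passing to $(1-\theta)N$, and the value $0$ changes on passing to $\max\{N,\nu_\theta\}$. Hence every isomorphism class is meager.

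Take a dense $G_\delta$ set of $N$ satisfying both Theorem \ref{main} and Proposition \ref{rigid}. Its image under $N\mapsto N(a_1)$ is analytic and uncountable, so it has cardinality $\mathfrak c$.
\end{proof}

\section{Concluding remarks and open problems}
Our universal groups are necessarily incomplete, because they contain $S_\infty$. This obstacle disappears if only groups with bi-invariant metrics are to be embedded.

\begin{question}
Is there a separable metric group with a complete left-invariant metric that contains an isometric copy of every separable group with a bi-invariant metric?
\end{question}

Theorem \ref{limits}(2) applies to every universal group, whereas Theorem \ref{limits}(3) concerns only the space $\Ns$.

\begin{question}
Is there a natural Polish space of separable metric groups in which a single metrically universal group has a comeager isometric isomorphism class?
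\end{question}

\end{document}
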